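\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{\upsilon}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sA}{\mathscr A}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\sVn}{\mathscr V_\upsilon(n)}
\newcommand{\sTnr}{\mathscr T_\upsilon(n,r)}
\newcommand{\Qnr}{\mathcal Q_\upsilon(n,r)}
\newcommand{\qUq}{U_\upsilon(\mathfrak q_n)}
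\newcommand{\Mat}{M_n(\mathbb N|\mathbb Z_2)}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfj}{\mathbf j}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfo}{\mathbf 0}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\ol}{\overline}
\newcommand{\co}{\operatorname{co}}

\begin{document}
\title[The quantum queer supergroup via $\up$-exponentials]
{The regular representation of the quantum queer supergroup via $\up$-exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Beilinson--Lusztig--MacPherson type realisation of the
quantum queer supergroup $\qUq$ due to Du, Lin and Zhou, with the same basis and the same
multiplication formulas. A change of product turns their queer polynomial supermodule into
a module superalgebra. Their space of formal series then factors into $n$ supermodules,
each spanned by products of $\up$-exponentials and polynomials. The Leibniz rule, applied to
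one factor at a time, shows that this space is cyclic, and setting $\up=1$ shows that it is
free. No monomial basis, order on matrices or commutation formula for quantum root vectors
is used. The realisation of the queer $q$-Schur superalgebras follows.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} described quantum $\mathfrak{gl}_n$ by a
basis of formal series $A(\bfj)$, indexed by a matrix $A$ and an integer vector $\bfj$,
together with formulas for multiplying $A(\bfj)$ by the generators. For Olshanski's quantum
queer supergroup $\qUq$ \cite{Ol}, such a description was first obtained by Du, Lin and Zhou
\cite{DLZ}, who adapted a method of Du and Zhou \cite{DZ}. They let $\qUq$ act on a space
$\sVn$ spanned by certain series $A(\bfj)$ in $2n^2$ variables. Their main theorem
\cite[Thms 10.1, 10.3]{DLZ}\footnote{Results of \cite{DLZ} are numbered as in the 2020 arXiv
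version.} says that $\sVn$ is free of rank one, generated by $O(\bfo)$. The $A(\bfj)$ thus
become a basis of $\qUq$, and the action formulas become multiplication formulas.

The proof in \cite{DLZ} has three long parts. The defining relations of $\qUq$ are checked on
certain $\up$-differential operators. A monomial basis is compared with a PBW basis, by means
of an order on matrices and commutation formulas for root vectors. Then the monomial basis is
compared with the $A(\bfj)$, by following leading terms through the action formulas. Later,
Du, Gu, Li and Wan \cite{DGLW1,DGLW2} obtained a realisation of the same kind, with different
formulas, from computations in Hecke--Clifford superalgebras. Their proof also involves a
check of the defining relations and a triangular relation for a monomial basis.

In this paper, we prove the theorem of Du, Lin and Zhou without these three parts. We change
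the product of their polynomial superalgebra so that the generators obey a Leibniz rule. The
resulting algebra $\sA$ is a quotient of the tensor algebra of the natural supermodule, so the
defining relations of $\qUq$ hold on it automatically. Moreover,
\[
\sVn=C_1\sA\otimes C_2\sA\otimes\cdots\otimes C_n\sA,
\]
where $C_l$ is spanned by $\up$-exponentials in the $l$-th even variable. The submodule
generated by $O(\bfo)$ visibly contains $C_1\otimes\cdots\otimes C_n$. One elementary lemma
(Lemma \ref{key}) allows us to enlarge the factors one at a time, and also reduces the
enlargement of a factor to a statement about linear polynomials. Finally, $O(\bfo)$ has zero
annihilator, as one sees from the classical polarisation operators.

Besides the definition of the Hopf superalgebra $\qUq$ and its natural supermodule, we use
only the spanning half of the PBW theorem \cite{Ol,DW1}. That theorem is an input to both
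earlier proofs as well. No result of \cite{DLZ} is assumed.

The space $\sVn$, its action formulas and the theorems proved here are due to \cite{DLZ}, and
the order in which we enlarge the factors was suggested by their monomials. Quantum symmetric
algebras are a familiar source of module algebras (see \cite{BZ}). One for $\qUq$, whose odd
generators square to zero, appears in \cite{BDK,CW}; we use different relations in order to
recover the formulas of \cite{DLZ} exactly. Lemma \ref{key} is a form of a standard Hopf
algebra argument, which shows for instance that the tensor product of a lowest and a highest
weight module is cyclic (cf.\ \cite[\S23.3]{Lu}). Testing linear independence at $\up=1$ is
standard too.

The paper is arranged as follows. Section 2 collects the facts we need about $\qUq$. We
construct $\sA$ in Section 3, and $\sVn$ with its action formulas in Section 4. Section 5 shows
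that $\sVn$ is cyclic, and Section 6 completes the proof (Theorems \ref{regular} and
\ref{main}). Section 7 treats the queer $q$-Schur superalgebras.

\section{The supergroup $\qUq$ and stable subspaces}
Let $n\geq2$. We work over $\Q(\up)$. Unless stated otherwise, $i,j,l\in[1,n]=\{1,\ldots,n\}$
and $h\in[1,n-1]$.

The Hopf superalgebra $U=\qUq$ has even generators $\sfK_i^{\pm1},\sfE_h,\sfF_h$ and odd
generators $\sfK_{\bar i},\sfE_{\bar h},\sfF_{\bar h}$; see \cite[Thm 2.1]{GJKK} or
\cite[Prop.~5.2]{DW1} for the full list of relations. The $\sfK_i$ commute with each other,
and commute with the other generators up to powers of $\up$. Three further relations read
\begin{equation}\label{odd}
\begin{gathered}
\sfE_{\bar h}=(\sfK_{\bar h}\sfE_h-\up\sfE_h\sfK_{\bar h})\sfK_h,\qquad
\sfF_{\bar h}=(\up\sfF_h\sfK_{\bar h}-\sfK_{\bar h}\sfF_h)\sfK_h^{-1},\\
\sfK_{\ol{h+1}}=(\sfK_{h+1}^{-1}\sfK_{\bar h}-\sfE_h\sfF_{\bar h}+\sfF_{\bar h}\sfE_h)\sfK_h.
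\end{gathered}
\end{equation}
Hence $U$ is generated by the $\sfK_i^{\pm1}$ and the set
\[
G=\{\sfE_0,\sfE_1,\ldots,\sfE_{n-1},\sfF_1,\ldots,\sfF_{n-1}\},\qquad
\text{where }\sfE_0:=\sfK_{\bar1}.
\]

Let $\Gamma$ be the abelian group generated by the $\sfK_i$ and the parity operator $\pi$,
which is $1$ on even and $-1$ on odd vectors. It acts on every supermodule. The
comultiplication of $U$, with the sign rule included, says that $\Gamma$ acts diagonally on
tensor products and that $g\in G$ acts by
\begin{equation}\label{leib}
g(x_1\otimes\cdots\otimes x_m)=\sum_{k=1}^m
\alpha x_1\otimes\cdots\otimes\alpha x_{k-1}\otimes gx_k\otimes
\beta x_{k+1}\otimes\cdots\otimes\beta x_m,
\end{equation}
where $(\alpha,\beta)=(1,\sfK_h^{-1}\sfK_{h+1})$, $(\sfK_h\sfK_{h+1}^{-1},1)$,
$(\pi\sfK_1^{-1},\sfK_1)$ for $g=\sfE_h$, $\sfF_h$, $\sfE_0$, respectively.

Let $I=\{1<\bar1<2<\bar2<\cdots<n<\bar n\}$. The natural supermodule $V$ has a basis
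$\{X_s\}_{s\in I}$ with $X_i$ even and $X_{\bar i}$ odd. The element $\sfK_i$ multiplies
$X_i,X_{\bar i}$ by $\up$ and fixes the other basis vectors. Each $g\in G$ kills all basis
vectors but two:
\begin{equation}\label{nat}
\begin{gathered}
\sfE_hX_{h+1}=X_h,\quad \sfE_hX_{\ol{h+1}}=X_{\bar h},\qquad
\sfF_hX_h=X_{h+1},\quad \sfF_hX_{\bar h}=X_{\ol{h+1}},\\
\sfE_0X_1=X_{\bar1},\quad \sfE_0X_{\bar1}=X_1.
\end{gathered}
\end{equation}
We also write $X_0:=X_{\bar1}$, so that $\sfE_{l-1}X_l=X_{l-1}$ for all $l\in[1,n]$.

For $H\subseteq G$, call a subspace of a supermodule \emph{$H$-stable} if it is preserved by
$H$ \emph{and by $\Gamma$}.

\begin{lemma}\label{key}
Let $\phi:M_1\otimes\cdots\otimes M_m\to M$ be an even homomorphism of $U$-supermodules, let
$H\subseteq G$, and fix $l\in[1,m]$. If $N\subseteq M$ and $N_k\subseteq M_k$ $(k\neq l)$ are
$H$-stable, then so is
\[
P=\{x\in M_l\mid\phi(N_1\otimes\cdots\otimes N_{l-1}\otimes x\otimes N_{l+1}\otimes\cdots
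\otimes N_m)\subseteq N\}.
\]
\end{lemma}
\begin{proof}
Every element of $\Gamma$ maps $N$ and each $N_k$ onto itself, and hence preserves $P$. Let
$g\in H$, $x_l\in P$ and $x_k\in N_k$ for $k\ne l$. Then $\phi$ sends the left side of
\eqref{leib} into $N$, and likewise each summand with $k\neq l$. So it sends the summand with
$k=l$ into $N$. Since $\alpha N_k=\beta N_k=N_k$, this gives $gx_l\in P$.
\end{proof}

\noindent{\bf Some notation.} Put
\[
\xi=\up-\up^{-1},\qquad [m]=(\up^m-\up^{-m})/\xi,\qquad [m]^!=[1][2]\cdots[m],\qquad
c=\xi/[2].
\]
Standard basis vectors of $\Z^n$ and $\Z^I$ are written $\bfe_s$. A vector $\bfa\in\N^I$ is
\emph{reduced} if all $a_{\bar i}\leq1$. Our matrices $A=(a_{s,l})$ have rows indexed by $I$
and columns by $[1,n]$. In the notation of \cite{DLZ}, $A=(A^0|A^1)$ with $a^0_{i,l}=a_{i,l}$
and $a^1_{i,l}=a_{\bar i,l}$. We write $E_{s,l}$ for the matrix units, $O$ for the zero matrix,
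$|A|$ for the sum of the entries of $A$, and $\co(A)$ for its vector of column sums. A vector
$\la\in\N^n$ is identified with the matrix $\sum_l\la_lE_{l,l}$. Let $\Mat$ be the set of
matrices with reduced columns. Its subsets $\Mat'$ and $\Mat_r$ are defined by
$a_{1,1}=\cdots=a_{n,n}=0$ and by $|A|=r$, respectively.

\medskip
The root vectors $\sfE^\ep_{i,j}$, where $\ep\in\{0,1\}$ is the parity and $i\ne j$ if $\ep=0$,
are defined as in \cite[(5.8)]{DW1}:
\[
\sfE^0_{h,h+1}=\sfE_h,\quad \sfE^1_{h,h+1}=\sfE_{\bar h},\quad
\sfE^0_{h+1,h}=\sfF_h,\quad \sfE^1_{h+1,h}=\sfF_{\bar h},\quad \sfE^1_{i,i}=\sfK_{\bar i},
\]
and, for $i<j-1$,
\begin{equation}\label{root}
\begin{aligned}
\sfE^\ep_{i,j}&=\sfE^0_{i,j-1}\sfE^\ep_{j-1,j}-\up\,\sfE^\ep_{j-1,j}\sfE^0_{i,j-1},\\
\sfE^\ep_{j,i}&=\sfE^\ep_{j,j-1}\sfE^0_{j-1,i}-\up^{-1}\sfE^0_{j-1,i}\sfE^\ep_{j,j-1}.
\end{aligned}
\end{equation}

\begin{proposition}[{\cite[Thm 6.2]{Ol}, \cite[Prop.~5.8]{DW1}}]\label{PBW}
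For $A\in\Mat'$, let $\fkb^A=\prod(\sfE^\ep_{i,j})^{a^\ep_{i,j}}$, the root vectors being taken
in a suitable fixed order. Then the elements $\fkb^A\sfK_1^{j_1}\cdots\sfK_n^{j_n}$, for
$A\in\Mat'$ and $\bfj\in\Z^n$, span $U$.
\end{proposition}
The position of the $\sfK_i$ in these products affects only a scalar. The choice of order
plays no role below.

\section{The module superalgebra $\sA$}
\begin{definition}
Let $\sA$ be the quotient of the tensor algebra $T(V)$ by the ideal generated by the following
elements, for all $i$ in the first line and all $i<j$ in the other two:
\begin{align*}
p_i&=X_{\bar i}X_i-X_iX_{\bar i},& q_i&=[2]X_{\bar i}^2-\xi X_i^2,\\
\theta^1_{ij}&=\up X_jX_i-X_iX_j,&\theta^2_{ij}&=\up X_jX_{\bar i}-X_{\bar i}X_j,\\
\theta^3_{ij}&=X_{\bar j}X_i-\up X_iX_{\bar j}+\xi X_{\bar i}X_j,&
\theta^4_{ij}&=X_{\bar j}X_{\bar i}+\up X_{\bar i}X_{\bar j}-\xi X_iX_j.
\end{align*}
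For $\bfa\in\N^I$, put
$X^\bfa=X_1^{a_1}X_{\bar1}^{a_{\bar1}}\cdots X_n^{a_n}X_{\bar n}^{a_{\bar n}}$ and
$X^{[\bfa]}=X^\bfa/\prod_{s\in I}[a_s]^!$.
\end{definition}

\begin{lemma}\label{modalg}
The action of $U$ on $T(V)$ descends to $\sA$. In particular, the multiplication
$\sA\otimes\sA\to\sA$ is a homomorphism of $U$-supermodules.
\end{lemma}
\begin{proof}
It suffices to show that the span $\mathcal R\subseteq V\otimes V$ of the listed elements is a
submodule. Let $V_0$ be the even part of $V$. By \eqref{leib} and \eqref{nat}, the even
generators preserve the usual $\up$-symmetric and $\up$-exterior squares in $V_0\otimes V_0$,
\[
S=\operatorname{span}\{X_iX_i,\ X_jX_i+\up X_iX_j\ (i<j)\},\qquad
\Lambda=\operatorname{span}\{\up X_jX_i-X_iX_j\ (i<j)\}.
\]
For $w\in V_0\otimes V_0$, let $w^{10},w^{01},w^{11}$ be obtained by putting a bar on the first
index, the second index, or both. These three maps commute with the even generators. Now
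\[
\begin{array}{c|cc}
w\in S&w^{10}-w^{01}&[2]w^{11}-\xi w\\ \hline
X_iX_i&p_i&q_i\\
X_jX_i+\up X_iX_j&\theta^3_{ij}-\up^{-1}\theta^2_{ij}&
[2]\theta^4_{ij}-\up^{-1}\xi\theta^1_{ij}
\end{array}
\]
while $w=\theta^1_{ij}\in\Lambda$ gives
$\up w^{01}+\up^{-1}w^{10}=\theta^3_{ij}+\up\theta^2_{ij}$. Thus $\mathcal R$ is the sum of two
equivariant images of $S$ and two of $\Lambda$, and so the even generators preserve it.
Finally, $\sfE_0$ kills the listed elements with $i>1$, and acts on the others by
\[
p_1\mapsto-q_1,\qquad q_1\mapsto-(\up^2+\up^{-2})p_1,\qquad
\theta^1_{1j}\leftrightarrow\theta^2_{1j},\qquad
\theta^3_{1j}\leftrightarrow-\theta^4_{1j}.\qedhere
\]
\end{proof}

\begin{proposition}\label{basis}
The monomials $X^\bfa$ with $\bfa$ reduced form a basis of $\sA$. On this basis,
$\sfK_iX^\bfa=\up^{a_i+a_{\bar i}}X^\bfa$ and
\begin{equation}\label{act}
\begin{aligned}
\sfE_hX^\bfa&=\up^{a_{\ol{h+1}}}[a_{h+1}]X^{\bfa-\bfe_{h+1}+\bfe_h}
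 +\up^{-a_{h+1}}[a_{\ol{h+1}}]X^{\bfa-\bfe_{\ol{h+1}}+\bfe_{\bar h}},\\
\sfF_hX^\bfa&=\up^{-a_{\bar h}}[a_h]X^{\bfa-\bfe_h+\bfe_{h+1}}
 +\up^{a_h}[a_{\bar h}]X^{\bfa-\bfe_{\bar h}+\bfe_{\ol{h+1}}},\\
\sfE_0X^\bfa&=\up^{a_{\bar1}}[a_1]X^{\bfa-\bfe_1+\bfe_{\bar1}}
 +\up^{-a_1}[a_{\bar1}]X^{\bfa-\bfe_{\bar1}+\bfe_1}.
\end{aligned}
\end{equation}
Here terms with coefficient $[0]$ are omitted, and $X_{\bar i}^2$ is to be replaced by $cX_i^2$.
\end{proposition}
\begin{proof}
The relations rewrite $X_sX_t$, for $s>t$ or $s=t=\bar i$, as a combination of
lexicographically smaller words. So the reduced monomials span $\sA$. By \eqref{leib} and
$\sum_{k=0}^{m-1}\up^{m-1-2k}=[m]$, we have
\begin{equation}\label{power}
\sfE_{l-1}X_l^m=[m]X_{l-1}X_l^{m-1},\qquad \sfF_hX_h^m=[m]X_h^{m-1}X_{h+1}.
\end{equation}
The formulas \eqref{act} follow from \eqref{leib}, \eqref{power} and the relations $p_i$ and
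$\theta^2_{h,h+1}$.

To prove independence, consider the ordinary commutative algebra
\[
\sA'=\Q(\up)[X_s\mid s\in I]/(X_{\bar i}^2-cX_i^2\mid i\in[1,n]).
\]
The reduced monomials form a basis of $\sA'$, and no $X_i$ is a zero divisor in it. Define
operators on $\sA'$ by \eqref{act}. The kernel $J$ of the linear map $\sA'\to\sA$,
$X^\bfa\mapsto X^\bfa$, is preserved by these operators. It is graded by parity and by the
weight $(a_i+a_{\bar i})_i$. Let $B\subseteq\sA'$ be the subalgebra generated by
$X_1,X_{\bar1}$. The restriction $B\to\sA$ is an algebra homomorphism, and setting the other
variables to zero gives a left inverse. Hence $J\cap B=0$, and $\sfE_0$ obeys the Leibniz rule
\eqref{leib} on $B$.

Suppose $J\ne0$. In a degree where $J$ is nonzero, choose $0\neq f\in J$ homogeneous for parity
and of lexicographically largest weight $\mu$. As $f\notin B$, there is a least $j>1$ with
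$b:=\mu_j>0$. By the choice of $\mu$, the operators $\sfE_{j-1}$ and $\sfE_{j-1}\sfE_0$ kill
$f$. Their formulas do not involve the variables after $X_{\bar j}$, so they also kill the
coefficient in $f$ of each reduced monomial in those variables. Take a nonzero coefficient. It
has the form $yX_j^b+zX_j^{b-1}X_{\bar j}$, where $y,z\in B$ have degree $\mu_1$ and opposite
parities. Applying $\sfE_{j-1}$ gives
\[
\big([b]\,yX_{j-1}+\up^{1-b}zX_{\ol{j-1}}\big)X_j^{b-1}
+\up[b-1]\,zX_{j-1}X_j^{b-2}X_{\bar j}=0.
\]
If $b>1$ or $j>2$, this forces $z=0$ and $y=0$. So $b=1$ and $j=2$, and the two operators give
\[
yX_1+zX_{\bar1}=0,\qquad(\sfE_0y)X_1+(\sfE_0z)X_{\bar1}=0.
\]
Apply $\sfE_0$ to the first equation and subtract $\up$ times the second. The result is
$\pm\up^{-\mu_1}(yX_{\bar1}-zX_1)=0$. Hence $0=(yX_1+zX_{\bar1})X_1=(1+c)yX_1^2$. Since
$c\neq-1$, we get $y=0$ and then $z=0$, a contradiction.
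\end{proof}

\begin{remark}
The formulas \eqref{act} and the rule $X_{\bar i}^2=cX_i^2$ are those of
\cite[Def.~5.1, Thm 5.4]{DLZ}. So $X^\bfa\mapsto X^\bfa$ identifies $\sA$, as a
$U$-supermodule, with their $\mathscr A_\up(n)$. Only the products differ.
\end{remark}

\section{The supermodule $\sVn$ and its action formulas}
Let $\sT=\sA^{\otimes n}$. For a matrix $A$ over $\N$ with columns $\bfa_1,\ldots,\bfa_n$, put
$X^{[A]}=X^{[\bfa_1]}\otimes\cdots\otimes X^{[\bfa_n]}$, and define $X^A$ likewise. The
$X^{[A]}$ with $A\in\Mat$ form a basis of $\sT$. If $\sA_r$ is the part of $\sA$ of degree $r$,
then $\sT$ is the direct sum of the submodules
\[
\sT^\la=\sA_{\la_1}\otimes\cdots\otimes\sA_{\la_n}
=\operatorname{span}\{X^{[A]}\mid A\in\Mat,\ \co(A)=\la\}\qquad(\la\in\N^n).
\]
The completions $\widehat\sA=\prod_r\sA_r$ and $\widehat\sT=\prod_\la\sT^\la$ are
supermodules, a series being even or odd if all its terms are. The multiplication of
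$\widehat\sA$ and the natural embedding $\widehat\sA^{\,\otimes n}\to\widehat\sT$ are
homomorphisms of supermodules.

For a matrix $A$ over $\N$ with all $a_{l,l}=0$, and for $\bfj\in\Z^n$, define as in \cite{DLZ}
\[
A(\bfj)=\sum_{\la\in\N^n}\up^{\la\cdot\bfj}X^{[A+\la]}\in\widehat\sT,\qquad
\sVn=\operatorname{span}\{A(\bfj)\mid A\in\Mat',\ \bfj\in\Z^n\}.
\]
Both $X^{[A]}$ and $A(\bfj)$ are read as $0$ if $A$ has a negative entry.

We now introduce the \emph{$\up$-exponentials} and their spans
\[
\eta_l(k)=\sum_{m\geq0}\up^{km}\frac{X_l^m}{[m]^!}\in\widehat\sA,\qquad
C_l=\operatorname{span}\{\eta_l(k)\mid k\in\Z\}.
\]
If $y$ is a monomial of degree $d$ in the variables before $X_l$, then $yX_l=\up^dX_ly$.
Comparing coefficients, we get
\begin{equation}\label{eta1}
y\,\eta_l(k)=\eta_l(k+d)\,y,\qquad
\eta_l(k)X_l=\up^{-k}\xi^{-1}\big(\eta_l(k+1)-\eta_l(k-1)\big).
\end{equation}
Also $\sfK_i\eta_l(k)=\eta_l(k+\delta_{i,l})$ and, by \eqref{power},
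\begin{equation}\label{eta2}
\sfE_{l-1}\eta_l(k)=\up^kX_{l-1}\eta_l(k),\qquad
\sfF_l\eta_l(k)=\up^k\eta_l(k)X_{l+1}\quad(\text{the latter for }l<n).
\end{equation}
All other elements of $G$ kill $C_l$. Below, a product of subspaces of $\widehat\sA$ means the
span of the products of their elements.

\begin{proposition}\label{factor}
Each $\sV_l:=C_l\sA$ is a subsupermodule of $\widehat\sA$, and
\[
\sVn=\sV_1\otimes\cdots\otimes\sV_n.
\]
Thus $\sVn$ is a $U$-supermodule. The $A(\bfj)$, for $A\in\Mat'$ and $\bfj\in\Z^n$, form a basis
of it.
\end{proposition}
\begin{proof}
By \eqref{eta1} and \eqref{eta2}, $gC_l\subseteq C_l\sA$ for all $g\in G$. Since $\Gamma$
preserves $C_l$, the Leibniz rule shows that $\sV_l$ is a subsupermodule. Consider the series
\[
\sum_{m\geq0}\up^{km}X^{[\bfa+m\bfe_l]}\qquad(k\in\Z,\ \bfa\text{ reduced},\ a_l=0).
\]
By \eqref{eta1}, such a series is a nonzero multiple of $\eta_l(k+d)X^\bfa$ with
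$d=\sum_{s<l}a_s$. Every reduced monomial is a multiple of some $X_l^mX^\bfa$ with $a_l=0$, and
$C_lX_l\subseteq C_l$. Hence these series span $\sV_l$. They are linearly independent, because
different $\bfa$ give disjoint supports and the functions $m\mapsto\up^{km}$ are linearly
independent. Finally, the $A(\bfj)$ are exactly the tensor products of $n$ such series, one for
each $l$.
\end{proof}

The explicit action on this basis is part of Theorem \ref{main}, so we record it. It will not
be needed to prove that $\sVn$ is the regular representation.

For each $g\in G$ there are two pairs $(s,t)\in I^2$ with $gX_s=X_t$. To such a pair and a
column index $l$ we attach the linear form $\sigma=\sigma_{s,t,l}$ in the table below, where
$r_i^{<l}=\sum_{m<l}(a_{i,m}+a_{\bar i,m})$ and $r_i^{>l}=\sum_{m>l}(a_{i,m}+a_{\bar i,m})$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|r}
g&(s,t)&\multicolumn{1}{c}{\sigma(A)}\\ \hline
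\sfE_h&(h+1,h)&a_{\ol{h+1},l}+r^{>l}_{h+1}-r^{>l}_h\\
&(\ol{h+1},\bar h)&-a_{h+1,l}+r^{>l}_{h+1}-r^{>l}_h\\ \hline
\sfF_h&(h,h+1)&-a_{\bar h,l}+r^{<l}_h-r^{<l}_{h+1}\\
&(\bar h,\ol{h+1})&a_{h,l}+r^{<l}_h-r^{<l}_{h+1}\\ \hline
\sfK_{\bar1}&(1,\bar1)&a_{\bar1,l}+r^{>l}_1-r^{<l}_1\\
&(\bar1,1)&-a_{1,l}+r^{>l}_1-r^{<l}_1
\end{array}
\]
Put $\varepsilon_l=(-1)^{\sum_i\sum_{m<l}a_{\bar i,m}}$ if $g=\sfK_{\bar1}$, and
$\varepsilon_l=1$ otherwise. On passing to divided powers, \eqref{act} and \eqref{leib} give,
for $A\in\Mat$,
\begin{equation}\label{short}
\begin{aligned}
\sfK_iX^{[A]}&=\up^{\sum_l(a_{i,l}+a_{\bar i,l})}X^{[A]},\\
gX^{[A]}&=\sum_{(s,t)}\sum_{l=1}^n\varepsilon_l\,\up^{\sigma(A)}[a_{t,l}+1]\,
X^{[A-E_{s,l}+E_{t,l}]}.
\end{aligned}
\end{equation}

\begin{proposition}\label{formulas}
Let $A\in\Mat'$, $\bfj\in\Z^n$ and $g\in G$. Then
\[
\sfK_iA(\bfj)=\up^{\sum_l(a_{i,l}+a_{\bar i,l})}A(\bfj+\bfe_i),\qquad
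gA(\bfj)=\sum_{(s,t)}\sum_{l=1}^n\varepsilon_l\,\up^{\sigma(A)}Z_{s,t,l},
\]
where, with $\bfk=\bfj+(\sigma(E_{1,1}),\ldots,\sigma(E_{n,n}))$,
\[
Z_{s,t,l}=\begin{cases}
[a_{t,l}+1]\,(A-E_{s,l}+E_{t,l})(\bfk),&\text{if }s\neq l\neq t;\\
\up^{k_l}[a_{t,l}+1]\,(A+E_{t,l})(\bfk),&\text{if }s=l;\\
\up^{-k_l}\xi^{-1}\big((A-E_{s,l})(\bfk+\bfe_l)-(A-E_{s,l})(\bfk-\bfe_l)\big),&\text{if }t=l.
\end{cases}
\]
A matrix with an entry $2$ in a barred row may occur here. It has the form $B+2E_{\bar i,l}$
with $B\in\Mat'$ and $b_{\bar i,l}=0$, and then $(B+2E_{\bar i,l})(\bfk)$
equals\footnote{The second expression is the one reached in the proof of
\cite[Lem.~8.1]{DLZ}. The statement of that lemma carries an extra factor $\up^{-1}$.}
\[
\begin{cases}
\dfrac{\xi\,[b_{i,l}+1][b_{i,l}+2]}{[2]^2}\,(B+2E_{i,l})(\bfk),&\text{if }i\ne l;\\[3mm]
\dfrac{\up^{-2k_l}}{\xi\,[2]^2}\big(\up^{-1}B(\bfk+2\bfe_l)+\up B(\bfk-2\bfe_l)-[2]B(\bfk)\big),
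&\text{if }i=l.
\end{cases}
\]
\end{proposition}
\begin{proof}
Apply \eqref{short} to $A+\la$, multiply by $\up^{\la\cdot\bfj}$ and sum over $\la$. Linearity
of $\sigma$ gives $\la\cdot\bfj+\sigma(A+\la)=\la\cdot\bfk+\sigma(A)$. This settles $\sfK_i$ and
the case $s\ne l\ne t$. If $s=l$, sum over $\mu=\la-\bfe_l$. If $t=l$, sum over
$\mu=\la+\bfe_l$; the coefficient is $[\mu_l]=(\up^{\mu_l}-\up^{-\mu_l})/\xi$, which vanishes
for $\mu_l=0$.

For the last assertion, use
\[
\frac{X_i^m}{[m]^!}\frac{X_{\bar i}^2}{[2]}=\frac{\xi\,[m+1][m+2]}{[2]^2}\,
\frac{X_i^{m+2}}{[m+2]^!}.
\]
This settles $i\ne l$. If $i=l$, sum over $\mu=\la+2\bfe_l$ and note that
$\xi^2[\mu_l-1][\mu_l]=\up^{2\mu_l-1}+\up^{1-2\mu_l}-[2]$, which vanishes for $\mu_l=0,1$.
\end{proof}
Written out according to the position of $l$, these are the formulas of
\cite[Thm 7.3, Lem.~8.1]{DLZ}.

\section{Generating $\sVn$ one factor at a time}
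We pass from $C_l$ to $\sV_l$ through an intermediate space. For $Y\subseteq V$, let
$\langle Y\rangle$ be the unital subalgebra of $\sA$ generated by $Y$. Put
\begin{gather*}
Y_l=\operatorname{span}\{X_l,X_{l+1},\ldots,X_n\}\ \ (\text{even variables only}),\qquad
W_l=C_l\langle Y_l\rangle,\\
H_l^-=\{\sfF_l,\ldots,\sfF_{n-1}\},\qquad
H_l^+=\{\sfE_0,\ldots,\sfE_{l-1},\sfF_1,\ldots,\sfF_{n-1}\}.
\end{gather*}
By \eqref{nat}, \eqref{eta2} and the Leibniz rule,
\begin{equation}\label{stable}
C_l\text{ is }(G\setminus\{\sfE_{l-1},\sfF_l\})\text{-stable},\qquad
Y_l\text{ and }W_l\text{ are }(G\setminus\{\sfE_{l-1}\})\text{-stable}.
\end{equation}
The exceptional generators each produce one new variable:
\begin{equation}\label{new}
\sfF_lC_l=C_lX_{l+1}\quad(l<n),\qquad\sfE_{l-1}W_l=W_lX_{l-1}.
\end{equation}
The first equality is immediate from \eqref{eta2}. For the second, $W_l$ is the sum of the
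spaces $C_lz$ over the monomials $z$ in $X_{l+1},\ldots,X_n$, and
$\sfE_{l-1}(C_lz)=X_{l-1}C_lz=C_lzX_{l-1}$.

\begin{lemma}\label{column}
\begin{enumerate}
\item An $H_l^-$-stable subspace of $\widehat\sA$ which contains $C_l$ contains $W_l$.
\item An $H_l^+$-stable subspace of $\widehat\sA$ which contains $W_l$ contains $\sV_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(H,D,Y)$ be $(H_l^-,C_l,Y_l)$ in case (1) and $(H_l^+,W_l,V)$ in case (2). Let $N$ be the
smallest $H$-stable subspace containing $D$. We must show that $D\langle Y\rangle\subseteq N$.

We first check that $P=\{y\in V\mid Dy\subseteq N\}$ contains $Y$. By Lemma \ref{key}, applied
to the multiplication map, $P$ is preserved by every $g\in H$ that preserves $D$. These $g$ are
supplied by \eqref{stable}.

In case (1), $X_l\in P$ by \eqref{eta1}. If $l<n$, then $X_{l+1}\in P$ by \eqref{new}, and
applying $\sfF_{l+1},\ldots,\sfF_{n-1}$ in turn gives $X_{l+2},\ldots,X_n\in P$.

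In case (2), $Y_l\subseteq P$ since $W_lY_l\subseteq W_l$, and $X_{l-1}\in P$ by \eqref{new}.
The remaining basis vectors of $V$ are reached along the chain
\[
X_{l-1}\xrightarrow{\sfE_{l-2}}\cdots\xrightarrow{\sfE_1}X_1\xrightarrow{\sfE_0}
X_0=X_{\bar1}\xrightarrow{\sfF_1}X_{\bar2}\xrightarrow{\sfF_2}\cdots
\xrightarrow{\sfF_{n-1}}X_{\bar n},
\]
which starts at $X_0$ if $l=1$.

Thus $DY\subseteq N$ in both cases. As $Y$ is $H$-stable, Lemma \ref{key} shows that
$\{x\in\widehat\sA\mid xY\subseteq N\}$ is $H$-stable. This space contains $D$, and hence
contains $N$. So $NY\subseteq N$, which gives $D\langle Y\rangle\subseteq N$.
\end{proof}

\begin{proposition}\label{cyclic}
The $U$-supermodule $\sVn$ is generated by $O(\bfo)$.
\end{proposition}
\begin{proof}
Let $N=U\,O(\bfo)\subseteq\sVn$. Applying the $\sfK_i^{\pm1}$ to
$O(\bfo)=\eta_1(0)\otimes\cdots\otimes\eta_n(0)$ gives $C_1\otimes\cdots\otimes C_n\subseteq N$.

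For $l=n,n-1,\ldots,1$ in turn, consider the space of all $x\in\sV_l$ with
\[
C_1\otimes\cdots\otimes C_{l-1}\otimes x\otimes W_{l+1}\otimes\cdots\otimes W_n\subseteq N.
\]
It contains $C_l$ by the preceding step. It is $H_l^-$-stable by Lemma \ref{key}, since the
other factors are so by \eqref{stable}. By Lemma \ref{column}(1), it contains $W_l$. We arrive
at $W_1\otimes\cdots\otimes W_n\subseteq N$.

Next, for $l=1,2,\ldots,n$ in turn, consider the space of all $x\in\sV_l$ with
\[
\sV_1\otimes\cdots\otimes\sV_{l-1}\otimes x\otimes W_{l+1}\otimes\cdots\otimes W_n\subseteq N.
\]
It contains $W_l$ by the preceding step. It is $H_l^+$-stable by Lemma \ref{key} and
\eqref{stable}, since $\sfE_{i-1}\notin H_l^+$ for $i>l$. By Lemma \ref{column}(2), it contains
$\sV_l$. We arrive at $\sV_1\otimes\cdots\otimes\sV_n\subseteq N$.
\end{proof}

\section{The realisation of $\qUq$}
It remains to show that $O(\bfo)=\sum_\la X^{[\la]}$ has zero annihilator. For this we pass to
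$\up=1$. Vectors in $\N^n$ are compared componentwise.

\begin{lemma}\label{indep}
For $\la\in\N^n$, the vectors $\fkb^AX^{[\la]}$, with $A\in\Mat'$ and $\co(A)\leq\la$, form a
basis of $\sT^\la$.
\end{lemma}
\begin{proof}
The map $A\mapsto A+(\la-\co(A))$ shows that the number of these vectors is $\dim\sT^\la$. So it
suffices to prove that the $\fkb^AX^\la$ are linearly independent.

Let $R$ be the localisation of $\Q[\up]$ at the prime $(\up-1)$, and let $\sT_R$ be the
$R$-span of the $X^B$, $B\in\Mat$. By \eqref{act} and \eqref{leib}, $\sT_R$ is preserved by $G$
and the $\sfK_i^{\pm1}$, and hence by all root vectors. Identify $\sT_R/(\up-1)\sT_R$ with the
free supercommutative $\Q$-algebra on variables $x^\ep_{i,l}$ of parity $\ep\in\Z/2\Z$, by
writing $x^0_{i,l}$ and $x^1_{i,l}$ for $X_i$ and $X_{\bar i}$ in the $l$-th factor of $X^B$.
Denote the resulting monomial by $x^B$. The superderivations
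\[
D^\ep_{i,j}=\sum_{l=1}^n\ \sum_{\tau\in\Z/2\Z}x^{\ep+\tau}_{i,l}
\frac{\partial}{\partial x^\tau_{j,l}}
\quad\text{satisfy}\quad
[D^0_{i,j},D^\ep_{k,m}]=\delta_{j,k}D^\ep_{i,m}-\delta_{m,i}D^\ep_{k,j},
\]
as one sees on the variables. Since $c$ vanishes at $\up=1$, \eqref{act} and \eqref{leib} show
that $\sfK_i,\sfE_h,\sfF_h,\sfK_{\bar1}$ act on the quotient as
$1,D^0_{h,h+1},D^0_{h+1,h},D^1_{1,1}$. By \eqref{odd} and \eqref{root}, every root vector
$\sfE^\ep_{i,j}$ then acts as $D^\ep_{i,j}$.

Give the variables $x^0_{l,l}$ degree $0$ and all others degree $1$, and put
$\partial_j=\partial/\partial x^0_{j,j}$. In the action $D^\ep_{i,j}$ of a root vector, the
summand $x^\ep_{i,j}\partial_j$ raises the degree by one, and no other summand raises it. So the
image of $\fkb^AX^\la$ has degree at most $|A|$, and its component of degree $|A|$ is
\[
\pm\,x^A\,\partial_1^{\co(A)_1}\cdots\partial_n^{\co(A)_n}x^\la.
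\]
For $\co(A)\leq\la$, these components are nonzero multiples of distinct monomials. Hence the
images of the $\fkb^AX^\la$ are linearly independent over $\Q$. A nontrivial relation among the
$\fkb^AX^\la$ could be scaled to have coefficients in $R$, not all divisible by $\up-1$, and
would contradict this.
\end{proof}

\begin{theorem}[{\cite[Thm 10.1]{DLZ}}]\label{regular}
The map $\rho:\qUq\to\sVn$, $u\mapsto u\,O(\bfo)$, is an isomorphism of $\qUq$-supermodules.
\end{theorem}
\begin{proof}
As $O(\bfo)$ is even, $\rho$ is an even homomorphism. It is surjective by Proposition
\ref{cyclic}. Suppose $\rho(u)=0$. By Proposition \ref{PBW}, $u$ is a finite sum
$\sum_A\fkb^Af_A(\sfK_1,\ldots,\sfK_n)$ with Laurent polynomials $f_A$. The component of
$\rho(u)$ in $\sT^\la$ is
\[
0=uX^{[\la]}=\sum_Af_A(\up^{\la_1},\ldots,\up^{\la_n})\,\fkb^AX^{[\la]}.
\]
Choose $d$ with $|A|\leq d$ for all $A$ in the sum. By Lemma \ref{indep}, each $f_A$ vanishes on
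$\{\up^m\mid m\geq d\}^n$. This is a product of infinite sets, so $f_A=0$ and $u=0$.
\end{proof}

Put $A(\bfj)^*=\rho^{-1}(A(\bfj))$.

\begin{theorem}[{\cite[Thm 10.3]{DLZ}}]\label{main}
The elements $A(\bfj)^*$, for $A\in\Mat'$ and $\bfj\in\Z^n$, form a basis of $\qUq$. This basis
contains the generators
\[
\sfK_i^{\pm1}=O(\pm\bfe_i)^*,\quad\sfE_h=E_{h,h+1}(\bfo)^*,\quad
\sfF_h=E_{h+1,h}(\bfo)^*,\quad\sfK_{\bar1}=E_{\bar1,1}(\bfo)^*.
\]
Left multiplication by $\sfK_i,\sfE_h,\sfF_h,\sfK_{\bar1}$ is given in this basis by the
formulas of Proposition \ref{formulas}.
\end{theorem}
\begin{proof}
Transport Propositions \ref{factor} and \ref{formulas} along $\rho^{-1}$. The images of the
generators under $\rho$ are read off from Proposition \ref{formulas} with $A=O$ and $\bfj=\bfo$.
For $g\in G$, only the term with $s=l$ survives, and it has $\bfk=\bfo$.
\end{proof}

\section{An application to queer $q$-Schur superalgebras}
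The queer $q$-Schur superalgebra $\Qnr$, where $q=\up^2$, is the image of $U$ in
$\operatorname{End}(V^{\otimes r})$. In this section only, we use one more published result: the
dimension of $\Qnr$ is the cardinality of $\Mat_r$ (see \cite[\S9]{DW1} and
\cite[Thm 5.3, \S6]{DW2}). Put
\[
\sTnr=\bigoplus_{|\la|=r}\sT^\la,\qquad\mathbf 1_r=\sum_{|\la|=r}X^{[\la]}.
\]

\begin{theorem}[{\cite[Thms 11.3, 11.5]{DLZ}}]
The action of $U$ on $\sTnr$ factors through $\Qnr$, and $u\mapsto u\mathbf 1_r$ is an
isomorphism of supermodules $\Qnr\to\sTnr$. Consequently,
$\Qnr\cong U/\operatorname{ann}_U(\sTnr)$, and the preimages of the $X^{[A]}$, $A\in\Mat_r$,
form a basis of $\Qnr$ on which the generators act by \eqref{short}.
\end{theorem}
\begin{proof}
By Lemma \ref{modalg}, each $\sT^\la$ with $|\la|=r$ is a quotient of $V^{\otimes r}$. So $\sTnr$
is a $\Qnr$-supermodule. The summands $X^{[\la]}$ of $\mathbf 1_r$ have distinct weights, so they
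all lie in $U\mathbf 1_r$. By Lemma \ref{indep}, $u\mapsto u\mathbf 1_r$ is surjective. It is
bijective because the dimensions agree. The remaining assertions follow, the regular
representation being faithful.
\end{proof}

\end{document}
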